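\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Three-term progression free subsets]{Large three-term progression free subsets of four-term progression free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohoata and Roche-Newton asked whether forbidding four-term progressions in a set forces it to have an unusually large subset without three-term progressions. We show that in vector spaces over $\F_p$ it does, in almost all dimensions. The gain over a subspace of the same size lies between two fixed powers of the reciprocal of the extremal density in Szemer\'edi's theorem for four-term progressions. Consequently, the best exponent in their construction differs from the cap set exponent if and only if four-term progression free subsets of $\F_p^n$ are exponentially small.

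Over the integers, we show that for infinitely many $k$ there is no gain of this strength in the analogous problem for $k$-term and $(k+1)$-term progressions. The case $k=3$ remains open. We also determine, up to constant factors, how large a progression free subset is guaranteed by an upper bound on additive energy.
\end{abstract}
\maketitle

\section{Introduction}

By a $k$-AP we mean a sequence $x,x+d,\dots,x+(k-1)d$ with $d\ne0$. For a finite subset $A$ of an abelian group, let $f_k(A)$ be the largest size of a $k$-AP free subset of $A$. Fix a prime $p\ge5$, and put
\[
\Delta_k(N)=\frac{f_k(\{1,\dots,N\})}{N},\qquad
\delta_k(n)=\frac{f_k(\F_p^n)}{p^n}\quad(3\le k\le p).
\]
The definition of $\Delta_k$ is used for all $k\geq 3$.

Following the breakthrough of Kelley and Meka \cite{KM}, Bloom and Sisask \cite{BS} proved that
\begin{equation}\label{BS}
\Delta_3(N)\le \exp\big(-c(\log N)^{1/9}\big)
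\end{equation}
for some $c>0$ and all large $N$; see \cite{Rag} for a further improvement. A recent preprint \cite{OAI} shows that for every $k\ge3$ there is $\epsilon_k>0$ such that
\begin{equation}\label{OAI}
\Delta_k(N)\le \exp\big(-(\log N)^{\epsilon_k}\big)
\end{equation}
for all large $N$. In the other direction, Rankin's construction \cite{Ran} gives
\begin{equation}\label{Rankin}
\Delta_k(N)\ge \exp\big(-C_k(\log N)^{1/\lceil\log_2k\rceil}\big).
\end{equation}

Over finite fields, $\delta_k(n)\to0$ by the theorem of Furstenberg and Katznelson \cite{FK}. The limit
\[
\gamma_k=\lim_{n\to\infty}\frac{\log_p(1/\delta_k(n))}{n}
\]
exists, and Ellenberg and Gijswijt \cite{EG}, building on \cite{CLP}, proved that $\gamma_3>0$. Whether $\gamma_4>0$ is a central open problem. Green and Tao \cite{GT} proved that $\delta_4(n)\ll_p n^{-c}$ for an absolute $c>0$.

Koml\'os, Sulyok and Szemer\'edi \cite{KSS} showed that every set $A$ of $N$ integers satisfies
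\begin{equation}\label{KSS}
f_k(A)\gg_k \Delta_k(N)N.
\end{equation}
Subspaces play the same extremal role over $\F_p$, as we recall in Section 2. Pohoata and Roche-Newton \cite{PR} studied what changes when $A$ is assumed to be $4$-AP free. Using hypergraph containers, they found $4$-AP free sets $A\subset\F_p^n$ with $f_3(A)\le|A|^{1-c}$, together with an integer counterpart. They ended by asking whether all $4$-AP free sets of integers have larger $3$-AP free subsets than those supplied by \eqref{KSS} and Elkin's construction.

Elkin's bound has since been improved for intervals \cite{EHPS}, and hence for all sets. The lasting content of the question is whether the absence of $4$-APs is an advantage over the true extremal bound. Our main result answers this over finite fields. For $4\le k\le p$, define the \emph{gain}
\[
G_k(n)=\frac{\min_A f_3(A)}{f_3(\F_p^n)},
\]
where $A$ ranges over the $k$-AP free sets of size $p^n$ in vector spaces of any dimension over $\F_p$. This covers $\F_q^m$ for every power $q$ of $p$.

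\begin{theorem}\label{main}
Let $4\le k\le p$. There is $c=c(p)>0$ such that
\[
\delta_k(n)^{-c}\le G_k(n)\le p\,\delta_k(n)^{-2}.
\]
The upper bound holds for all $n\ge1$, and the lower bound holds for all $n$ outside a set of natural density zero.
\end{theorem}

In particular, for almost all $n$, every $4$-AP free set of size $N=p^n$ has a $3$-AP free subset of size at least $(\log N)^{c'}f_3(\F_p^n)$, where $c'=c'(p)>0$. This holds although neither $\delta_3(n)$ nor $\delta_4(n)$ is known.

The main theorem of \cite{PR} is an upper bound for the exponent $\theta_4$, where
\[
\theta_k=\liminf_{\substack{|A|\to\infty\\ A\ k\text{-AP free}}}\frac{\log f_3(A)}{\log|A|}
\]
and $A$ again ranges over subsets of vector spaces over $\F_p$. Without the restriction on $A$, this exponent would be $1-\gamma_3$.

\begin{theorem}\label{exponent}
Let $4\le k\le p$. There is $c=c(p)>0$ such that
\[
1-\gamma_3+c\gamma_k\le\theta_k\le1-\gamma_3+\gamma_k.
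\]
In particular, $\theta_4>1-\gamma_3$ if and only if $4$-AP free subsets of $\F_p^n$ have exponentially small density.
\end{theorem}

In the integers the behaviour can be different. The next result shows that \eqref{KSS} can be sharp, up to a factor $\Delta_k(N)^{o(1)}$, for sets without longer progressions.

\begin{theorem}\label{integers}
\begin{enumerate}
\item For every $N$ there is a $513$-AP free set $A$ of $N$ integers with $f_3(A)\le\Delta_3(N)^{1-o(1)}N$.
\item For infinitely many $k$, there are infinitely many $N$ and $(k+1)$-AP free sets $A$ of $N$ integers with $f_k(A)\le\Delta_k(N)^{1-o(1)}N$.
\end{enumerate}
\end{theorem}

These results fall short of a full solution. They do not decide the question for $3$-APs and $4$-APs in the integers, and they do not decide whether $\gamma_4>0$. The proofs are short, and their strength comes from the cited theorems, above all the polynomial Freiman--Ruzsa theorem \cite{GGMT}. The preprint \cite{OAI} is used only in Theorem \ref{integers}(2).

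Sections 2 and 3 contain the two ingredients for Theorems \ref{main} and \ref{exponent}, which are proved in Section 4. Theorem \ref{integers} is proved in Section 5. In Section 6 we give matching bounds for the problem on additive energy considered in \cite{PR}.

\subsection*{Asymptotic notation}
We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$, with subscripts indicating any dependence of $C$. The quantity $T(A)$ is the number of pairs $(x,d)$ with $d\ne0$ and $x,x+d,x+2d\in A$. The additive energy $E(A)$ is the number of solutions to $a+b=c+d$ in $A$.

\section{Random projections}

Write $a_k(n)=\log_p(1/\delta_k(n))$. Splitting a space into parallel hyperplanes shows that $a_k$ is nondecreasing. A product of $k$-AP free sets is $k$-AP free, so
\begin{equation}\label{subadd}
a_k(m+n)\le a_k(m)+a_k(n).
\end{equation}
Fekete's lemma gives the existence of $\gamma_k$, as well as
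\begin{equation}\label{fekete}
a_k(n)\ge\gamma_kn\quad\text{for all }n.
\end{equation}
The parabola $\{(x,x^2):x\in\F_{p^n}\}$ is $3$-AP free, so
\begin{equation}\label{parabola}
f_k(\F_p^{2n})\ge p^n,\qquad 0\le\gamma_k\le\gamma_3\le\tfrac12.
\end{equation}

The following two lemmas transfer an arbitrary progression free set to a set with few $3$-APs. The method of a random map followed by deletion is that of Green and Wolf \cite{GW}. It was applied to general sets of integers in \cite[Section 6]{PR}, with a specific annulus as the target.

\begin{lemma}\label{project}
Let $A$ be a nonempty finite subset of a vector space over $\F_p$. If $m\ge0$ is an integer with $p^m\ge2T(A)/|A|$, then
\[
f_3(A)\ge\tfrac12\delta_3(m)|A|.
\]
\end{lemma}

\begin{proof}
We may assume that the space is finite dimensional. Take a $3$-AP free set $S\subset\F_p^m$ of density $\delta_3(m)$. Choose a linear map $L$ into $\F_p^m$ and a vector $b\in\F_p^m$ uniformly and independently, and set
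\[
B=\{x\in A:Lx+b\in S\}.
\]
Then $\mathbb E|B|=\delta_3(m)|A|$.

Since $S$ is $3$-AP free, a $3$-AP $x,x+d,x+2d$ of $A$ lies in $B$ exactly when $Ld=0$ and $Lx+b\in S$. This has probability $p^{-m}\delta_3(m)$. Hence
\[
\mathbb E\big(|B|-T(B)\big)=\delta_3(m)\big(|A|-p^{-m}T(A)\big)\ge\tfrac12\delta_3(m)|A|.
\]
Fix an outcome attaining at least this value, and remove a point from each $3$-AP in $B$.
\end{proof}

If $|A|=p^n$, we can always take $m=n+1$. Since $\delta_3(n+1)\ge\delta_3(n)\delta_3(1)\ge2\delta_3(n)/p$, we obtain $f_3(A)\ge f_3(\F_p^n)/p$. So subspaces are extremal up to a constant, and the gain in Theorem \ref{main} is due to the absence of $k$-APs.

\begin{lemma}\label{projectZ}
Let $A\subset\Z$ be finite, and let $M\ge1$ be an integer with $T(A)\le4M|A|$. Then $f_3(A)\ge\Delta_3(M)|A|/32$.
\end{lemma}

\begin{proof}
Take a largest $3$-AP free set $S\subset\{1,\dots,M\}$ and put
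\[
U=\bigcup_{s\in S}\Big[\frac{s}{4M},\frac{s}{4M}+\frac1{16M}\Big)\subset\mathbb R/\Z.
\]
Its measure is $\mu=\Delta_3(M)/16$. Suppose that $u_1,u_2,u_3\in U$ satisfy $u_1+u_3=2u_2$ modulo $1$, and let $s_1,s_2,s_3$ index their intervals. The equation then holds over $\mathbb R$, and it implies $|s_1+s_3-2s_2|<1/2$. Thus $s_1=s_2=s_3$.

Choose $\theta,\alpha\in\mathbb R/\Z$ uniformly and independently, and let $B=\{x\in A:\theta x+\alpha\in U\}$. If a $3$-AP with first term $x$ and difference $d$ lies in $B$, then $\theta x+\alpha\in U$ and $\|\theta d\|_{\mathbb R/\Z}<1/(16M)$. These events are independent, with probabilities $\mu$ and $1/(8M)$. Therefore $\mathbb E(|B|-T(B))\ge\mu|A|/2$, and we finish by deletion as before.
\end{proof}

\section{Counting progressions}

Let $r(s)$ be the number of ordered representations of $s$ as a sum of two elements of $A$. In a group without $2$-torsion, Cauchy--Schwarz gives
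\begin{equation}\label{CS}
T(A)\le\sum_{b\in A}r(2b)\le\sqrt{|A|\,E(A)},
\end{equation}
as observed in \cite[Section 6]{PR}. To bound the energy, we use the Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) and the theorem of Gowers, Green, Manners and Tao \cite{GGMT}.

\begin{theorem}\label{BSG}
There is an absolute constant $C$ with the following property. If $K\ge1$ and a finite nonempty subset $A$ of an abelian group satisfies $E(A)\ge|A|^3/K$, then there is $A'\subset A$ with $|A'|\ge(2K)^{-C}|A|$ and $|A'+A'|\le(2K)^C|A'|$.
\end{theorem}

\begin{theorem}\label{PFR}
There is a constant $C_p$ with the following property. If $A\subset\F_p^m$ is nonempty and $|A+A|\le K|A|$, then $A$ is covered by at most $(2K)^{C_p}$ cosets of a subspace $H$ with $|H|\le|A|$.
\end{theorem}

The argument for the next lemma follows the one used by Fox and Pohoata \cite{FP} in the integers. Theorem \ref{PFR} makes its bound polynomial.

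\begin{lemma}\label{count}
There is $c_0=c_0(p)\in(0,1]$ such that the following holds. If $4\le k\le p$ and $A$ is a $k$-AP free subset of a vector space over $\F_p$ with $1\le|A|\le p^n$, then
\[
\frac{2T(A)}{|A|}\le3\,\big(\delta_k(n)p^n/|A|\big)^{c_0}|A|.
\]
\end{lemma}

\begin{proof}
Write $E(A)=|A|^3/K$, so that $K\ge1$. Apply Theorem \ref{BSG}, and then apply Theorem \ref{PFR} to the resulting subset. We obtain a subspace $H$ with $|H|\le|A|\le p^n$ and a coset $x+H$ satisfying
\[
|A\cap(x+H)|\ge(2K)^{-C}|A|,
\]
where $C=C(p)\ge1$. The intersection is $k$-AP free and $\dim H\le n$, so it has at most $\delta_k(n)p^n$ elements. Consequently
\[
K^{-1}\le2\big(\delta_k(n)p^n/|A|\big)^{1/C}.
\]
By \eqref{CS}, $2T(A)/|A|\le2K^{-1/2}|A|$. The lemma follows with $c_0=1/(2C)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{exponent}}

Lemmas \ref{project} and \ref{count} let us replace $\delta_3(n)$ by $\delta_3(n-j)$, with $j$ proportional to $a_k(n)$. To see that this is a real improvement, we need $\delta_3$ to decrease between these two dimensions. The bound $\gamma_3>0$ only says so on average, but subadditivity shows that the average behaviour is also typical.

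\begin{lemma}\label{typical}
Let $j=j(X)$ be integers with $j\to\infty$ as $X\to\infty$ and $j\le X/2$. Then all but $o(X)$ integers $n\in(X,2X]$ satisfy
\[
a_3(n)-a_3(n-j)\ge\gamma_3j/2.
\]
\end{lemma}

\begin{proof}
Put $b(n)=a_3(n)-a_3(n-j)$. By \eqref{subadd}, $b(n)\le a_3(j)$. Telescoping gives
\[
\sum_{X<n\le2X}b(n)=\sum_{i=0}^{j-1}\big(a_3(2X-i)-a_3(X-i)\big)=(\gamma_3+o(1))jX,
\]
because every argument of $a_3$ here is at least $X/2$. Since $a_3(j)=(\gamma_3+o(1))j$, the nonnegative numbers $a_3(j)-b(n)$ have sum $o(jX)$.

By \eqref{fekete}, each $n$ with $b(n)<\gamma_3j/2$ contributes at least $\gamma_3j/2$ to this sum. As $\gamma_3>0$, there are $o(X)$ such $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the lower bound. For a large integer $X$, set
\[
j=\lfloor c_0a_k(X)/2\rfloor.
\]
We have $j\le X/2$, and $j\to\infty$ because $\delta_k(X)\to0$. Let $X<n\le2X$, and let $A$ be $k$-AP free with $|A|=p^n$. Lemma \ref{count} and the monotonicity of $a_k$ give
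\[
\frac{2T(A)}{|A|}\le3p^{\,n-c_0a_k(X)}\le p^{n-j}
\]
once $X$ is large. By Lemma \ref{project},
\[
G_k(n)\ge\frac{\delta_3(n-j)}{2\delta_3(n)}=\tfrac12p^{\,a_3(n)-a_3(n-j)}.
\]
For all but $o(X)$ of these $n$, Lemma \ref{typical} bounds the right side from below by $\frac12p^{\gamma_3j/2}$. Also $a_k(n)\le a_k(2X)\le2a_k(X)$, so $j\ge c_0a_k(n)/4-1$. For large $X$ we therefore have
\[
G_k(n)\ge p^{c_0\gamma_3a_k(n)/9}=\delta_k(n)^{-c_0\gamma_3/9}
\]
outside the exceptional set. Letting $X$ run through the powers of two shows that the exceptional $n$ have density zero.

For the upper bound, put $m=n+\lceil2a_k(n)\rceil$. We claim that $f_k(\F_p^m)\ge p^n$. If $m\ge2n$, this follows from \eqref{parabola}. Otherwise $a_k(m)\le a_k(2n)\le2a_k(n)\le m-n$, which again gives the claim. Choose a $k$-AP free set $A\subset\F_p^m$ of size $p^n$. Then
\[
f_3(A)\le\delta_3(m)p^m\le p^{m-n}f_3(\F_p^n)\le p\,\delta_k(n)^{-2}f_3(\F_p^n).\qedhere
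\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let $A$ be $k$-AP free, with $N=|A|$ large, and take $n=\lceil\log_pN\rceil$. Lemma \ref{count} and \eqref{fekete} give
\[
2T(A)/N\ll_p N^{1-c_0\gamma_k}.
\]
We may therefore apply Lemma \ref{project} with $m=(1-c_0\gamma_k)\log_pN+O_p(1)$. This tends to infinity by \eqref{parabola}, and so
\[
f_3(A)\ge N^{1-\gamma_3(1-c_0\gamma_k)-o(1)}.
\]
This proves the lower bound with $c=c_0\gamma_3$.

For the upper bound, let $A$ be a largest $k$-AP free subset of $\F_p^n$. Then $|A|=p^{(1-\gamma_k+o(1))n}$ and $f_3(A)\le p^{(1-\gamma_3+o(1))n}$. Using $\gamma_k\le\gamma_3$, we obtain
\[
\theta_k\le\frac{1-\gamma_3}{1-\gamma_k}=1-\gamma_3+\gamma_k\frac{1-\gamma_3}{1-\gamma_k}\le1-\gamma_3+\gamma_k.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{integers}}

Write $L_k(M)=\log(1/\Delta_k(M))$.

\begin{lemma}\label{compare}
Let $\ell>k\ge3$ and $0<\epsilon<1$, and suppose that $L_\ell(M)\le\epsilon L_k(M)$. If $A$ is a largest $\ell$-AP free subset of $\{1,\dots,M\}$ and $N=|A|$, then
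\[
f_k(A)\le\big(2\Delta_k(N)\big)^{1-\epsilon}N.
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{f_k(A)}{N}\le\frac{\Delta_k(M)}{\Delta_\ell(M)}\le\Delta_k(M)^{1-\epsilon}.
\]
The interval $\{1,\dots,M\}$ is covered by at most $2M/N$ intervals of length $N$, so $\Delta_k(M)\le2\Delta_k(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integers}]
By \eqref{BS} and \eqref{Rankin},
\[
L_{513}(M)\ll(\log M)^{1/10}=o(L_3(M)).
\]
The function $M\mapsto M\Delta_{513}(M)$ starts at $1$, increases by at most one at each step and is unbounded. It therefore takes every positive integer value, and part (1) follows from Lemma \ref{compare}.

For part (2), it suffices by the same lemma to show that
\begin{equation}\label{gap}
\liminf_{M\to\infty}\frac{L_{k+1}(M)}{L_k(M)}=0
\end{equation}
for infinitely many $k$. Suppose that \eqref{gap} fails for every $k\ge k_0$. Multiplying consecutive ratios and using \eqref{OAI}, we find that for each fixed $\ell>k_0$,
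\[
L_\ell(M)\gg_\ell L_{k_0}(M)\ge(\log M)^{\epsilon_{k_0}}
\]
for all large $M$. This contradicts \eqref{Rankin} as soon as $\lceil\log_2\ell\rceil>1/\epsilon_{k_0}$.
\end{proof}

\section{Sets with small energy}

Pohoata and Roche-Newton also constructed sets with $E(A)\le|A|^{2+\epsilon}$ and $f_3(A)$ small, and gave a lower bound for $f_3(A)$ in terms of the energy \cite[Section 6]{PR}. The lemmas of Section 2 are sharp for this problem.

\begin{theorem}\label{energy}
Let $D,N$ be positive integers with $D\le N\le D^2$.
\begin{enumerate}
\item Among sets $A\subset\Z$ with $|A|=N$ and $E(A)\le3ND^2$, the least value of $f_3(A)/N$ lies between $\Delta_3(D)/32$ and $2\Delta_3(D)$.
\item Suppose that $D=p^m$ and that $N$ is a power of $p$. Among subsets of vector spaces over $\F_p$ satisfying the same conditions, the least value lies between $\delta_3(m)/p$ and $\delta_3(m)$.
\end{enumerate}
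\end{theorem}

\begin{proof}
By \eqref{CS}, any such set has $T(A)\le2ND$. The lower bound in (1) follows from Lemma \ref{projectZ}. For (2), apply Lemma \ref{project} in dimension $m+1$ and use $\delta_3(m+1)\ge2\delta_3(m)/p$.

For the upper bound in (1), put $K=5D$ and consider the blocks
\[
B_i=\{K^it:D<t\le2D\},\qquad1\le i\le\lceil N/D\rceil.
\]
Let $A$ be any $N$-element subset of their union. The base $K$ expansion of a sum of two elements determines the blocks containing them. If these blocks are distinct, it determines both elements. Hence
\[
E(A)\le2N^2+\sum_i|A\cap B_i|^3\le2N^2+ND^2\le3ND^2.
\]
Each block is a progression of length $D$, so $f_3(A)\le\lceil N/D\rceil D\Delta_3(D)\le2N\Delta_3(D)$.

For (2), use the $N/D$ blocks $B_i=e_i+H_i$, where $\dim H_i=m$ and the lines $\F_pe_i$ and the spaces $H_i$ together form a direct sum. The coefficients of the $e_i$ in a sum of two elements identify their blocks, so the same energy bound holds. Each block contains at most $D\delta_3(m)$ points of a $3$-AP free set.
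\end{proof}

For $0\le\epsilon\le1$, it follows that the least exponent of $f_3(A)$ among sets over $\F_p$ with $E(A)\ll|A|^{2+\epsilon}$ is exactly $1-\gamma_3(1+\epsilon)/2$.

\section{Concluding remarks}

The exceptional set in Theorem \ref{main} comes only from Lemma \ref{typical}. It could be removed if one knew that $a_3(n)-a_3(n-j)\ge cj-C$ for all $n\ge j$, with constants $c,C>0$ depending on $p$.

In the integers, the same argument would replace $\Delta_3(N)$ by $\Delta_3(N/K)$, with $K$ controlled by the bounds for four-term progressions. If Behrend's construction has the right shape, this is far too small a change to give a power of $\Delta_3(N)$. Indeed, suppose that for some $c>0$ all large $4$-AP free sets satisfied $f_3(A)\ge\Delta_3(|A|)^{1-c}|A|$. Lemma \ref{compare} would then give $L_4(M)\gg_c L_3(M)$. A positive answer of this strength would thus show that the extremal densities for three-term and four-term progressions are polynomially related, which is not known.

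\end{document}
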